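# Smooth blowup on any closed set for fourth-order Schrödinger equations with complex coefficient: all powers and the sharp flatness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang constructed $H^4$ solutions of $i\partial_tu+\Delta^2u+\mu\Delta u+\lambda|u|^\alpha u=0$, $\operatorname{Im}\lambda<0$, that blow up on a given compact subset of $\mathbb R^N$, provided $(N-8)\alpha\le 8$. We remove this restriction. For every $N$ and every $\alpha>0$ we construct $C^\infty$ solutions with any prescribed lifespan and any prescribed nonempty closed blowup set. If the set is compact, they belong to every $H^j$. We also find the sharp flatness exponent for ODE blowup profiles and characterize the real-analytic profiles that occur. The construction works for every real polynomial dispersion relation.

## 1. Introduction

We study
$$
i\partial_tu+P(D)u+\lambda|u|^\alpha u=0,\qquad x\in\mathbb R^N,\quad \alpha>0,\quad \operatorname{Im}\lambda<0. \tag{1.1}
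$$
Here $D=-i\nabla$, and $P$ is a real polynomial of degree $m\ge1$. We assume $P(0)=0$, since a constant term is removed by a phase factor. The fourth-order equation is the case $P(\xi)=|\xi|^4-\mu|\xi|^2$.

Put
$$
\gamma=\frac{i\lambda}{\alpha|\operatorname{Im}\lambda|},\qquad c_*=(\alpha|\operatorname{Im}\lambda|)^{-1/\alpha},\qquad U_A(t,x)=c_*(A(x)-t)^{-\gamma}\quad(t<0),
$$
where $A\geq0$. Then $\operatorname{Re}\gamma=1/\alpha$, and $U_A$ solves the ODE $i\partial_tU+\lambda|U|^\alpha U=0$. It blows up at $t=0$ on $\{A=0\}$.

### Previous results

For $P(D)=\Delta$ the following is known.

- Cazenave, Martel and Zhao [3] obtained blowup at finitely many points for $\lambda=-i$, $\alpha\ge2$ and $(N-2)\alpha\le4$. Their model profile is $U_A$ with $A=|x|^k$ and $k>\max\{10,N\alpha/2\}$. Kawakami and Machihara [5] enlarged the range of $\alpha$ and $\lambda$.
- Cazenave, Han and Martel [2] obtained $H^1$ solutions blowing up on any compact set when $(N-2)\alpha<4$.
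- Liu and Zhang [9] reached $(N-4)\alpha<4$ under an additional condition on $\lambda$.
- Kita [7] obtained small-data blowup for $N=1$ and $1<\alpha\le 2$, also under a condition on $\lambda$.

For the fourth-order equation, the best result I know is Theorem 1.3 of Liu and Zhang [8]. It assumes $(N-8)\alpha\le8$. For each nonempty compact $K$ it gives an $H^4$ solution, on some short interval $[S,0)$, that blows up exactly on $K$. Its proof uses profiles with $|\nabla A|\lesssim A^{1-1/k}$, where $k\ge650$ depends on $N,\alpha,\lambda$.

### New results

**Theorem A (blowup set).** Let $N\ge1$, $\alpha>0$ and $\operatorname{Im}\lambda<0$. Let $K\subset\mathbb R^N$ be nonempty and closed, and let $T>0$. Then (1.1) has a solution $u\in C^\infty([-T,0)\times\mathbb R^N)$ with the following properties.

1. All derivatives of $u$ are bounded on $[-T,-\tau]\times\mathbb R^N$ for each $\tau\in(0,T)$, and $u$ extends smoothly to $([-T,0]\times\mathbb R^N)\setminus(\{0\}\times K)$.
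2. As $t\uparrow0$, $|t|^{1/\alpha}|u(t,x)|\to c_*$ uniformly on $K$. For each ball $B$ centred on $K$ and each $1\le p\le\infty$,
$$\|u(t)\|_{L^p(B)}=|t|^{-1/\alpha+o(1)},\qquad \|\partial_tu(t)\|_{L^p(B)}=|t|^{-1-1/\alpha+o(1)}.$$
3. If $K$ is compact, then $u\in C^\infty([-T,0);H^j(\mathbb R^N))$ for all $j$. For every open $O\supset K$, $\|\Delta^2u(t)\|_{L^2(O)}\to\infty$. For every open $\Omega$ with $\overline\Omega\cap K=\emptyset$, $\sup_t\|\partial_t^lu(t)\|_{H^j(\Omega)}<\infty$ for all $j,l$.
4. Let $m_0$ be the lowest degree of a monomial of $P$. If $K$ is compact and $\alpha<2m_0/N$, the solutions $u=u_T$ satisfy $\|u_T(-T)\|_{H^j}\to0$ as $T\to\infty$, for all $j$.

Parts 2 and 3 contain every conclusion of [8, Theorem 1.3], with no restriction on $N$ or $\alpha$. The remaining hypothesis $\operatorname{Im}\lambda<0$ is necessary for those conclusions, because $\frac{d}{dt}\|u\|_2^2=-2\operatorname{Im}\lambda\int|u|^{\alpha+2}$. For unbounded $K$ we do not claim finite mass.

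Theorem A follows from a result on prescribed profiles. Consider smooth functions $A\ge0$ such that
$$
|\partial^\beta A|\le C_\beta(1+A)\ \text{ for all }\beta,\qquad 1+A(x)\le C\langle x-y\rangle^{n_0}(1+A(y))\ \text{ for some }n_0\geq 0, \tag{H1}
$$
$$
|\nabla A|\le CA^{1-1/k}\quad\text{on }\{A\le1\}. \tag{H2}
$$

**Theorem B (sufficient flatness).** Assume (H1), and assume (H2) for some real $k>m$. Then there are $T_0>0$ and a smooth solution $u=U_Ae^{\Psi}$ of (1.1) on $[-T_0,0)\times\mathbb R^N$ such that
$$
|\partial_t^l\partial_x^\beta\Psi|\le C_{l,\beta,\eta}\min\{1,A(x)-t\}^{\eta-l-|\beta|/k} \tag{1.2}
$$
for all $l,\beta$ and all $\eta<1-m/k$. In particular, $u/U_A\to1$ as $A(x)-t\to0$.

Apart from the displayed indices, $T_0$ and the constants depend only on $N,m,\alpha,\lambda,k$, the constants in (H1)–(H2), and an upper bound for the coefficients of $P$.

The threshold $k>m$ is sharp. We call $P$ elliptic if its principal part $P_m$ vanishes only at $0$.

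**Theorem C (necessary flatness).** Let $P$ be elliptic. Let $A\ge0$ be smooth near $x_0$, with $A(x_0)=0$. Suppose that a continuous distributional solution of (1.1) on $(-\tau,0)\times B(x_0,\tau)$ satisfies $u/U_A\to1$ as $(t,x)\to(0,x_0)$. Then
$$|\nabla A(x)|=o\big(A(x)^{1-1/m}\big)\qquad\text{as }x\to x_0\text{ in }\{A>0\}.$$

**Corollary D.** Let $P$ be elliptic. Let $A\geq 0$ be smooth, satisfy (H1), tend to infinity at infinity, and be real-analytic near $K=\{A=0\}\neq\emptyset$. The following are equivalent.

- There is a continuous solution on some $(-\tau,0)\times\mathbb R^N$ with $u/U_A\to1$ at every point of $\{0\}\times K$.
- $|\nabla A|=o(A^{1-1/m})$ as $A\downarrow0$.

For example, when $P$ is elliptic and $k$ is a positive even integer, the profile $A=|x|^k$ occurs if and only if $k>m$. This means $k\ge6$ for the fourth-order equation and $k\ge4$ for the classical one, for every $N$ and $\alpha$. These low exponents also give blowup with bounded mass; see Section 6. Our profile statements concern the quotient $u/U_A$. Unlike [3], we do not assert that $u-U_A\to0$.

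### Method and credit

Refining an ODE ansatz and absorbing a $1/|t|$ potential by a large power of $|t|$ comes from [2]. Expansions in powers and logarithms of $A(x)-t$ go back to Kichenassamy and Littman [6] for wave equations. Avoiding the singularity of $|u|^\alpha u$ at $0$ through a pointwise lower bound is due to Cazenave and Naumkin [4].

Two changes give the results above. First, we do not require the corrections to the ansatz to vanish at $t=0$. We choose explicit primitives instead, so the iteration continues indefinitely for every $k>m$. Second, we replace $H^4$ and Strichartz estimates by norms that are stable under the linear flow and control all weighted derivatives pointwise. No well-posedness theorem is used.

## 2. An approximate solution of infinite order

In Sections 2–4 we assume the hypotheses of Theorem B. All constants and choices depend only on the data listed there and on the indices involved.

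Put $s=-t$, $u=c_*v$, $L=iP(D)$ and $f(v)=\gamma|v|^\alpha v$. Equation (1.1) becomes
$$\partial_sv+Lv+f(v)=0. \tag{2.1}$$
Set
$$\delta=1/k,\qquad\kappa=1-m\delta>0,\qquad W=s+A(x),\qquad w=\min\{1,W\},$$
and let $\Pi=(0,1]\times\mathbb R^N$ and $\Pi_0=\Pi\cap\{W<1\}$.

**Lemma 1.** On $\Pi$ we have $|\partial_s^l\partial_x^\beta W|\le CWw^{-l-\delta|\beta|}$.

*Proof.* Only $l=0$, $\beta\neq0$ needs proof. Where $W\ge1$, use (H1) and $1+A\le2W$.

Suppose $W(s,x)<1$. By (H1), $A$ and each of its derivatives are uniformly bounded on $B(x,1)$. Together with (H2), this gives $|\nabla A|\le CA^{1-\delta}$ on that ball. Hence $(s+A)^\delta$ is uniformly Lipschitz there, and $A\le Cr^k$ on $B(x,r)$, where $r=W(s,x)^\delta$.

By Taylor's formula, the polynomial
$$y\mapsto\sum_{|\beta|<k}r^{|\beta|}\partial^\beta A(x)\,y^\beta/\beta!$$
is $O(r^k)$ on the unit ball. So are its coefficients, by equivalence of norms in finite dimension. Thus $|\partial^\beta A(x)|\le Cr^{k-|\beta|}$ for $|\beta|<k$. For $|\beta|\ge k$ the same bound follows from boundedness. ∎

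Let $S^a$ be the space of smooth functions on $\Pi$ satisfying
$$|\partial_s^l\partial_x^\beta g|\le C_{l,\beta}\,w^{a-l-\delta|\beta|}\quad\text{for all }l,\beta.$$
The best constants are its seminorms. Define $S^a(\Pi_0)$ likewise, and put $S^\infty=\bigcap_aS^a$. We have $S^aS^b\subset S^{a+b}$, and $G(g)\in S^0$ whenever $g\in S^0$ and $G$ is smooth on $\mathbb C$.

Lemma 1 gives $W^{-1}\in S^{-1}$ and $\nabla\log W\in S^{-\delta}$. It also gives $W^j\in S^j(\Pi_0)$ for $j\in\mathbb Z$, and $\log W\in S^{-\epsilon}(\Pi_0)$ for every $\epsilon>0$.

Write $\psi_0=-\gamma\log W$ and $V=e^{\psi_0+\psi}$. Then $\partial_sV+LV+f(V)=V\mathcal R(\psi)$, where
$$
\mathcal R(\psi)=\partial_s\psi+\frac{\gamma}{W}\big(e^{\alpha\operatorname{Re}\psi}-1\big)+Q(\psi_0+\psi),\qquad Q(\Phi)=e^{-\Phi}Le^{\Phi}.
$$
The expression $Q(\Phi)$ is a linear combination of products $\prod_i\partial_x^{\beta_i}\Phi$ with $|\beta_i|\ge1$ and $\sum|\beta_i|\le m$. Since $m\delta<1$, for $\psi\in S^0$ and $\phi\in S^a$ with $a\ge0$ we get
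$$
\mathcal R(\psi)\in S^{-1},\qquad \mathcal R(\psi+\phi)-\mathcal R(\psi)\in S^{a-1}. \tag{2.2}
$$
The same holds on $\Pi_0$.

**Proposition 2.** There is $\psi\in\bigcap_{\eta<\kappa}S^\eta$ such that $|\partial_s^l\partial_x^\beta\mathcal R(\psi)|\le C_{l,\beta,M}s^M$ on $\Pi$ for all $l,\beta,M$.

*Proof.* **Step 1: a class closed under integration.** Let $\mathcal P^a$ consist of the finite sums, on $\Pi_0$, of terms
$$c(x)W^j(\log W)^l,\qquad j\in\mathbb Z,\quad l\in\mathbb N_0,$$
where $c$ is independent of $s$ and belongs to $S^{a-j}(\Pi_0)$. These classes decrease as $a$ increases and are stable under conjugation. They have the following properties.

- $\mathcal P^a\mathcal P^b\subset\mathcal P^{a+b}$, and $\mathcal P^a\subset S^b(\Pi_0)$ for $b<a$.
- $\partial_{x_i}\mathcal P^a\subset\mathcal P^{a-\delta}$ and $\partial_{x_i}\psi_0\in\mathcal P^{-\delta}$. Indeed, $\partial_{x_i}W=\partial_{x_i}A$ is independent of $s$ and lies in $S^{1-\delta}(\Pi_0)$.
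- Each $g\in\mathcal P^a$ has an $s$-primitive $Ig\in\mathcal P^{a+1}$, which can be taken real if $g$ is real. Indeed, $W^j(\log W)^l$ has a primitive equal to $W^{j+1}$ times a polynomial in $\log W$, also when $j=-1$. We fix these primitives once and integrate termwise.

**Step 2: a formal solution.** We seek $\psi_j\in\mathcal P^{j\kappa}$, $j\ge1$, such that $\widehat\psi=\sum_{j\ge1}z^j\psi_j$ solves
$$
\partial_s\widehat\psi+\frac\gamma W\big(e^{\alpha\operatorname{Re}\widehat\psi}-1\big)+zQ(\psi_0+\widehat\psi)=0 \tag{2.3}
$$
as a formal series in the real variable $z$. Besides $\partial_s\psi_j$, the coefficient of $z^j$ contains two kinds of terms:
$$
W^{-1}\prod_i\operatorname{Re}\psi_{j_i}\quad\Big(j_i\geq1,\ \sum j_i=j\Big),\qquad 
\prod_i\partial_x^{\beta_i}\psi_{j_i}\quad\Big(j_i\ge0,\ \sum j_i=j-1\Big).
$$
If the factors are in the required classes, both kinds belong to $\mathcal P^{j\kappa-1}$, because $(j-1)\kappa-m\delta=j\kappa-1$. The equation at order $j$ is therefore
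$$\partial_s\psi_j+\alpha\gamma W^{-1}\operatorname{Re}\psi_j=g_j,$$
where $g_j\in\mathcal P^{j\kappa-1}$ is determined by $\psi_0,\dots,\psi_{j-1}$. Since $\operatorname{Re}(\alpha\gamma)=1$, a solution in $\mathcal P^{j\kappa}$ is given by
$$
\operatorname{Re}\psi_j=W^{-1}I(W\operatorname{Re}g_j),\qquad
\operatorname{Im}\psi_j=I\big(\operatorname{Im}g_j-\alpha(\operatorname{Im}\gamma)W^{-1}\operatorname{Re}\psi_j\big).
$$

Let $\psi^J=\psi_1+\dots+\psi_J$, which lies in $S^\eta(\Pi_0)$ for every $\eta<\kappa$. In $\mathcal R(\psi^J)$, replace $e^{\alpha\operatorname{Re}\psi^J}$ by its Taylor polynomial of degree $J$. The resulting error lies in $S^{(J+1)\eta-1}(\Pi_0)$. Among the finitely many remaining terms, those of order at most $J$ cancel by (2.3), and the others lie in $\mathcal P^{(J+1)\kappa-1}$. Taking $\eta$ close to $\kappa$ gives
$$\mathcal R(\psi^J)\in S^{J\kappa-1}(\Pi_0). \tag{2.4}$$

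**Step 3: summation.** Fix a smooth $\chi$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. By Lemma 1, $\chi(W/\epsilon)$ is bounded in $S^0$ uniformly for $0<\epsilon\le1$. Hence each seminorm of $\chi(W/\epsilon)\psi_j$ in $S^{(j-1)\kappa}$ is $O(\epsilon^{\kappa/2})$.

Choose $\epsilon_j\le1$ so that these seminorms are at most $2^{-j}$ for $l+|\beta|\le j$, and set
$$\widetilde\psi=\sum_{j\ge1}\chi(W/\epsilon_j)\psi_j.$$
This function is smooth on $\Pi$ and vanishes for $W\ge1/2$. Since $(1-\chi(W/\epsilon_j))\psi_j\in S^\infty(\Pi_0)$, we have $\widetilde\psi-\psi^J\in S^{J\kappa}(\Pi_0)$ for every $J$. Thus $\widetilde\psi\in S^\eta$ for all $\eta<\kappa$.

All the classes $S^a$ coincide on $\{W\ge1/2\}$. So (2.2) and (2.4) give $\mathcal R(\widetilde\psi)\in S^\infty$.

**Step 4: from powers of $w$ to powers of $s$.** Elements of $S^\infty$ have bounded derivatives, so they extend smoothly to $s=0$. We construct functions $b_j(x)\in S^\infty$ such that
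$$r_j:=\mathcal R\Big(\widetilde\psi+\sum_{i=1}^js^ib_i\Big)=O(s^j)\quad\text{at each fixed }x.$$
This holds for $j=0$. Given $b_1,\dots,b_j$, we have $r_j\in S^\infty$ by (2.2). Put
$$b_{j+1}=-\partial_s^jr_j(0,\cdot)/(j+1)!.$$
Its derivatives are $O(\min\{1,A\}^M)$ for all $M$, so $b_{j+1}\in S^\infty$. If $A(x)>0$, then
$$r_{j+1}=r_j+(j+1)s^jb_{j+1}+O(s^{j+1})=O(s^{j+1}).$$
If $A(x)=0$, then $w=s$, and the same bound follows from $r_{j+1}\in S^\infty$.

Choose $\epsilon_j'>0$ so small that all derivatives of $\chi(s/\epsilon_j')s^jb_j$ of order less than $j$ are bounded by $2^{-j}w^j$. Then $\phi=\sum_j\chi(s/\epsilon'_j)s^jb_j$ belongs to $S^\infty$ and has Taylor series $\sum s^jb_j$ at $s=0$.

Take $\psi=\widetilde\psi+\phi$. Then $\mathcal R(\psi)\in S^\infty$. Comparing with $r_j$ as above, it is $O(s^j)$ at each $x$ for every $j$. All its derivatives therefore vanish at $s=0$. They are bounded on $\Pi$, so Taylor's formula gives the uniform estimates. ∎

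Fix this $\psi$, and put
$$V=W^{-\gamma}e^\psi,\qquad E=\partial_sV+LV+f(V),\qquad\omega=(1+A)^{-1/\alpha}\le1.$$
We have $s(1+A)\le W\le1+A$, $w\ge s$ and $k>m$. Lemma 1 and Proposition 2 therefore give
$$
c\,\omega\le|V|\le Cs^{-1/\alpha}\omega,\qquad
|\partial_s^l\partial_x^\beta V|\le Cs^{-l-|\beta|/m}|V|,\qquad
|\partial_s^l\partial_x^\beta E|\le Cs^M\omega. \tag{2.5}
$$

## 3. Norms adapted to the linear flow

By (H1), $\omega(x)\le C\langle x-y\rangle^{n_0/\alpha}\omega(y)$. Fix an integer $n>n_0/\alpha+N/2$, and put $d=mn$. For a Schwartz function $\varphi$ define
$$\|\varphi\|_\Sigma=\sum_{m|\nu|+|\beta|\le d}\|z^\nu\partial^\beta\varphi\|_{L^2}.$$
For $0<h\le1$ and a tempered distribution $g$, define
$$
\|g\|_{0,h}=\sup_{y\in\mathbb R^N}\ \sup_{\|\varphi\|_\Sigma\le1}\frac1{\omega(y)}\Big|\int g(y+hz)\varphi(z)\,dz\Big|,\qquad
\|g\|_{r,h}=\sum_{|\beta|\le r}\|(h\partial)^\beta g\|_{0,h}.
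$$
We also use the pointwise norms
$$|g|_{r,h}=\sum_{|\beta|\le r}\|\omega^{-1}(h\partial)^\beta g\|_\infty,\qquad [a]_{r,h}=\sum_{|\beta|\le r}\|(h\partial)^\beta a\|_\infty .$$

**Lemma 3.** The following hold with constants independent of $h$.

(a) $\|g\|_{r,h}\le C|g|_{r,h}$ and $|g|_{r,h}\le C\|g\|_{r+2d,h}$.

(b) $\|ag\|_{r,h}\le C[a]_{r+d,h}\|g\|_{r,h}$ for smooth $a$ that is bounded with all its derivatives. The values of $a$ may be real-linear maps of $\mathbb C$.

(c) $\|e^{-\tau L}g\|_{r,h}\le C\|g\|_{r,h}$ for $|\tau|\le h^m$.

(d) $\|g\|_{r,h}\le(h/h')^{n+r}\|g\|_{r,h'}$ for $0<h'\le h$.

*Proof.* It suffices to treat $r=0$.

(a) The first bound follows from
$$\int\langle z\rangle^{n_0/\alpha}|\varphi|\le C\|\langle z\rangle^n\varphi\|_2\le C\|\varphi\|_\Sigma.$$
For the second, let $\vartheta_\epsilon$, $0<\epsilon\le1$, be a standard mollifier, and put $G_\epsilon=(1-\Delta)^{-d}\vartheta_\epsilon$. For $|\beta|\le d$, each derivative of $\xi^\beta\widehat{G_\epsilon}$ is $O(\langle\xi\rangle^{-d})$ uniformly in $\epsilon$. Since $d>N/2$, Plancherel's theorem gives $\|G_\epsilon\|_\Sigma\le C$. Hence
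$$
\Big|\int g(y+hz)\vartheta_\epsilon(z)\,dz\Big|=\Big|\int\big((1-h^2\Delta)^dg\big)(y+hz)\,G_\epsilon(z)\,dz\Big|\le C\omega(y)\|g\|_{2d,h}.
$$
Now let $\epsilon\to0$.

(b) For scalar $a$, Leibniz's rule gives $\|a(y+h\,\cdot)\varphi\|_\Sigma\le C[a]_{d,h}\|\varphi\|_\Sigma$. In general, write $ag=a_1g+a_2\bar g$ and note that $\|\bar g\|_{0,h}=\|g\|_{0,h}$.

(c) After transposition, the test function is replaced by $e^{ip(D)}\varphi$, where $p(\xi)=-\tau P(-\xi/h)$. This real polynomial has uniformly bounded coefficients, and
$$z^\nu\partial^\beta e^{ip(D)}\varphi=e^{ip(D)}\big(z-(\nabla p)(D)\big)^\nu\partial^\beta\varphi.$$
Give $z_i$ weight $m$ and $\partial_i$ weight $1$. Each component of $z-(\nabla p)(D)$ has weight at most $m$, and commuting $z_i$ with $\partial_i$ produces only terms of lower weight. Since $e^{ip(D)}$ is unitary on $L^2$, we obtain $\|e^{ip(D)}\varphi\|_\Sigma\le C\|\varphi\|_\Sigma$.

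(d) Let $\rho=h'/h$. A change of variables replaces $\varphi$ by $\rho^N\varphi(\rho\,\cdot)$. Each term of the $\Sigma$ norm is then multiplied by $\rho^{N/2+|\beta|-|\nu|}\le\rho^{-n}$. ∎

Let $\mathcal B$ be the Fréchet space of smooth $g$ with $|\partial^\beta g|\le C_\beta\omega$ for all $\beta$. By (a), for each fixed $h$ the norms $\|\cdot\|_{r,h}$ define this space and its topology. By (c), the operators $e^{-\tau L}$, $|\tau|\le1$, are equicontinuous on $\mathcal B$. The distributional identity
$$e^{-\tau L}g-g=-\int_0^\tau e^{-\sigma L}Lg\,d\sigma$$
then shows that their orbits are continuous, and hence $C^1$, in $\mathcal B$.

## 4. The exact solution: proof of Theorem B

From now on, $h=h(s)=s^{1/m}$. We look for $v=V+\varepsilon$. Put
$$F(\varepsilon)=f(V+\varepsilon)-f(V)=\int_0^1f'(V+\tau\varepsilon)\varepsilon\,d\tau .$$
Derivatives of $f$ are real derivatives on $\mathbb C\setminus\{0\}$. By homogeneity, $|f^{(j)}(v)|\le C_j|v|^{\alpha+1-j}$.

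We use the following observation. Let $j\geq1$, and suppose $|\varepsilon|\le|V|/2$. Suppose also that the derivatives $(h\partial)^\beta$, $|\beta|\le p$, of $\varepsilon,g_2,\dots,g_j$ are all $O(|V|)$. Then
$$
\big[f^{(j)}(V+\varepsilon)(\,\cdot\,,g_2,\dots,g_j)\big]_{p,h}\le C/s. \tag{4.1}
$$
Indeed, by (2.5), each derivative is a sum of terms containing some $f^{(i)}(V+\varepsilon)$ and $i-1$ factors of size $O(|V|)$. Each such term is $O(|V|^\alpha)=O(1/s)$.

**Lemma 4.** Let $r\ge r_0:=6d+2$ and $0<s\le1$. If $\varepsilon\in\mathcal B$, $|\varepsilon|\le|V(s)|/2$ and $\|\varepsilon\|_{r-1,h}\le R$, then
$$\|F(\varepsilon)\|_{r,h}\le C_{r,R}\,s^{-1}\|\varepsilon\|_{r,h}.$$

*Proof.* For $|\beta|\le r$, the function $(h\partial)^\beta F(\varepsilon)$ is a finite sum of integrals over $\tau\in[0,1]$ of terms
$$
\tau^{q-1}f^{(j)}(V+\tau\varepsilon)\big((h\partial)^{\beta_1}\varepsilon,\dots,(h\partial)^{\beta_q}\varepsilon,(h\partial)^{\beta_{q+1}}V,\dots,(h\partial)^{\beta_j}V\big),
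$$
where $1\le q\le j$ and $\sum\beta_i=\beta$. Arrange that $|\beta_1|$ is the largest of $|\beta_1|,\dots,|\beta_q|$. Then $|\beta_i|\le\lfloor r/2\rfloor$ for $2\le i\le q$.

Since $\lfloor r/2\rfloor+3d\le r-1$, Lemma 3(a) gives $|\varepsilon|_{\lfloor r/2\rfloor+d,h}\le CR$. By (2.5) and (4.1), the term above equals $a\,(h\partial)^{\beta_1}\varepsilon$ with $[a]_{d,h}\le C_{r,R}/s$. Now apply Lemma 3(b) with index $0$. ∎

For $T_0\le1$, let $\mathcal X$ be the Fréchet space of $g\in C((0,T_0];\mathcal B)$ such that
$$\mathcal N_{r,M}(g):=\sup_{0<s\le T_0}s^{-M}\|g(s)\|_{r,h(s)}<\infty\quad\text{for all }r,M.$$
By Lemma 3(a), this condition means that $|\partial_x^\beta g|\le C_{\beta,M}s^M\omega$ for all $\beta,M$. In particular $E\in\mathcal X$. The chain rule and (4.1) show that $F(\varepsilon)\in\mathcal X$ if $\varepsilon\in\mathcal X$ and $|\varepsilon|\le|V|/2$.

Define $\mathcal Dg(s)=\int_0^se^{-(s-\sigma)L}g(\sigma)\,d\sigma$. Parts (c) and (d) of Lemma 3 give
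$$\|e^{-(s-\sigma)L}g(\sigma)\|_{r,h(s)}\le C_r(s/\sigma)^{(n+r)/m}\|g(\sigma)\|_{r,h(\sigma)}.$$
Integrating, we obtain for $M>(n+r)/m$
$$
\mathcal N_{r,M}(\mathcal Dg)\le\frac{C_r}{M-(n+r)/m}\,\mathcal N_{r,M}(sg), \tag{4.2}
$$
where $C_r$ is independent of $M$ and $T_0$. We iterate
$$\varepsilon_0=0,\qquad \varepsilon_{j+1}=-\mathcal D\big(E+F(\varepsilon_j)\big).$$

**Choice of $T_0$.** By Lemma 3(a) and (2.5), there is $R_0>0$ such that $\|\varepsilon\|_{r_0,h}\le R_0$ implies $|\varepsilon|\le|V|/2$. By Lemma 4 and (4.2), there is $M_0\geq1$ such that
$$\mathcal N_{r_0,M_0}(\mathcal DF(\varepsilon))\le\tfrac12\mathcal N_{r_0,M_0}(\varepsilon)
\quad\text{whenever }\varepsilon\in\mathcal X,\ \sup_s\|\varepsilon(s)\|_{r_0,h}\le R_0.$$
By (2.5) and (4.2), $\mathcal N_{r_0,M_0}(\mathcal DE)\le B_0$, with $B_0$ independent of $T_0\le1$. Fix $T_0$ so that $2B_0T_0^{M_0}\le R_0$. By induction, all the iterates are defined in $\mathcal X$ and satisfy
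$$\mathcal N_{r_0,M_0}(\varepsilon_j)\le2B_0,\qquad|\varepsilon_j|\le|V|/2.$$

**Higher norms on the same interval.** Let $r>r_0$, and suppose $\sup_{j,s}\|\varepsilon_j(s)\|_{r-1,h}<\infty$. For all sufficiently large $M$, Lemma 4 and (4.2) give
$$\mathcal N_{r,M}(\varepsilon_{j+1})\le\mathcal N_{r,M}(\mathcal DE)+\tfrac12\mathcal N_{r,M}(\varepsilon_j).$$
Hence $\mathcal N_{r,M}(\varepsilon_j)\le2\mathcal N_{r,M}(\mathcal DE)$ for all $j$. Since $\mathcal N_{r,M}$ increases with $M$, induction on $r$ shows that $(\varepsilon_j)$ is bounded in $\mathcal X$.

**Convergence.** We have $F(\varepsilon_j)-F(\varepsilon_{j-1})=a_j(\varepsilon_j-\varepsilon_{j-1})$, where
$$a_j=\int_0^1f'\big(V+(1-\tau)\varepsilon_{j-1}+\tau\varepsilon_j\big)\,d\tau.$$
By (4.1) and the bounds just proved, $[a_j]_{p,h}\le C_p/s$ for every $p$, uniformly in $j$. Lemma 3(b) and (4.2) give, for each $r$ and all large $M$,
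$$\mathcal N_{r,M}(\varepsilon_{j+1}-\varepsilon_j)\le\tfrac12\mathcal N_{r,M}(\varepsilon_j-\varepsilon_{j-1}).$$
Thus $\varepsilon_j\to\varepsilon$ in $\mathcal X$, with $|\varepsilon|\le|V|/2$. The same difference estimate lets us pass to the limit in the iteration. Consequently $\varepsilon\in C^1((0,T_0];\mathcal B)$ and
$$
\partial_s\varepsilon=-L\varepsilon-E-a\varepsilon,\qquad a=\int_0^1f'(V+\tau\varepsilon)\,d\tau. \tag{4.3}
$$
So $v=V+\varepsilon$ is a nowhere vanishing solution of (2.1).

**Time derivatives.** We claim that $|\partial_s^l\partial_x^\beta\varepsilon|\le Cs^M\omega$ for all $l,\beta,M$. This holds for $l=0$. Suppose it holds up to order $l$. By (2.5) and the chain rule, each derivative of $a$ of order at most $l$ in $s$ is bounded by a negative power of $s$. Differentiating (4.3) then gives the claim at order $l+1$.

It follows that every derivative of $\log(1+\varepsilon/V)$ is $O(s^M)$, and hence $O(w^M)$, for all $M$. Therefore $\Psi=\psi+\log(1+\varepsilon/V)$ satisfies (1.2). Every choice above depended only on the data listed in Theorem B. ∎

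By Lemma 1 and (1.2), this solution satisfies
$$
|u|\asymp W^{-1/\alpha},\qquad|\partial_t^l\partial_x^\beta u|\le CW^{-1/\alpha}w^{-l-|\beta|/k},\qquad W=A(x)-t. \tag{4.4}
$$

## 5. Proof of Theorem A

**A profile with constants independent of $K$.** Write $\mathbb R^N\setminus K$ as a countable, possibly empty, union of balls $B(x_j,r_j)$ with $r_j\le1$. Fix a nonnegative $\theta\in C_c^\infty$ that is positive exactly on $B(0,1)$. Put
$$Z(x)=\sum_{j\geq1}2^{-j}e^{-1/r_j}\,\theta\big((x-x_j)/r_j\big).$$
Every differentiated series converges uniformly, with bounds independent of $K$. The function $Z$ vanishes exactly on $K$, and all its derivatives vanish there.

If $K$ is unbounded, take $A=Z^{m+1}$. If $K$ is compact, assume for now that $K\subset\overline{B(0,1)}$, and take
$$A=\big(Z+\zeta(x)|x|^q\big)^{m+1}.$$
Here $q>N\alpha$ is a fixed integer, and $\zeta\ge0$ is a fixed smooth function equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. In the compact case, $1+A\asymp\langle x\rangle^{q(m+1)}$, so $\omega\in L^2$.

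In both cases, (H1) and (H2) hold with $k=m+1$ and with constants independent of $K$. Theorem B gives a solution $u$ on $[-T_0,0)$, where $T_0$ is independent of $K$.

**Properties 1–3 on $[-T_0,0)$.** Property 1 follows from (4.4). The uniform limit in property 2 follows from (1.2), and the upper bounds there follow from (4.4).

For the lower bounds, fix $x_0\in K$ and $\epsilon>0$. Since $A$ vanishes to infinite order at $x_0$, we have $A\le|t|$ on $B(x_0,|t|^\epsilon)$ for small $|t|$. On this ball,
$$|u|\asymp|t|^{-1/\alpha},\qquad|\partial_tu/u|=|\gamma W^{-1}+\partial_t\Psi|\asymp|t|^{-1}.$$
Integrating over the ball costs a factor $|t|^{N\epsilon/p}$. As $\epsilon$ is arbitrary, property 2 follows.

Now let $K$ be compact. By (4.4), every derivative of $u$ is $O(\omega)$ on any region where $W$ is bounded below by a positive constant. This applies to $\{t\le-\tau\}$. It also applies to $[-T_0,0)\times\Omega$ when $\overline\Omega\cap K=\emptyset$, because $\inf_\Omega A>0$. Since $\omega\in L^2$, the regularity and boundedness claims in property 3 follow.

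Given an open $O\supset K$, choose $\varphi\in C_c^\infty(O)$ equal to $1$ near $K$. Poincaré's inequality gives $\|g\|_2\le C\|\Delta g\|_2$ for smooth $g$ supported in a fixed ball. Applying this twice,
$$\|\varphi u\|_2\le C\|\Delta^2(\varphi u)\|_2\le C\|\Delta^2u\|_{L^2(O)}+C\|[\Delta^2,\varphi]u\|_2 .$$
The commutator is supported in a compact set disjoint from $K$, so its norm stays bounded. The left side tends to infinity by property 2. This proves property 3.

**Scaling.** Let $\Lambda\ge1$ and $R=\Lambda^{1/m_0}$. The coefficients of $P_\Lambda(\xi)=\Lambda P(\xi/R)$ are no larger in modulus than those of $P$. Thus $T_0$ and the constants in (4.4) can be taken independent of $\Lambda$.

Choose $\Lambda\ge T/T_0$. If $K$ is compact, take $\Lambda$ so large that also $R^{-1}K\subset\overline{B(0,1)}$. Let $\widetilde u$ be the solution constructed above for $P_\Lambda$ and $R^{-1}K$. Then
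$$u(t,x)=\Lambda^{-\gamma}\,\widetilde u(t/\Lambda,x/R)$$
solves (1.1) on $[-\Lambda T_0,0)\supset[-T,0)$ and has properties 1–3.

For compact $K$ and large $T$, we may take $\Lambda=T/T_0$. Then
$$\|u(-T)\|_{H^j}\le\Lambda^{-1/\alpha}R^{N/2}\|\widetilde u(-T_0)\|_{H^j}\le C_j\Lambda^{N/(2m_0)-1/\alpha},$$
which proves property 4. ∎

## 6. Sharpness

**Proof of Theorem C.** Suppose the conclusion fails. Then there are $c>0$ and $x_j\to x_0$ such that
$$a_j:=A(x_j)>0,\qquad|\nabla A(x_j)|\ge c\,a_j^{1-1/m}.$$
Define $r_j>0$ by
$$\max_{1\le|\beta|\le m}r_j^{|\beta|}|\partial^\beta A(x_j)|=a_j.$$
Then $r_j^m\le Ca_j$, and in particular $r_j\to0$.

The Taylor polynomial of degree $m$ of $y\mapsto A(x_j+r_jy)/a_j$ has bounded coefficients. At least one of its nonconstant coefficients has modulus at least $1/m!$. The remainder is $O(r_j^{m+1}/a_j)=O(r_j)$ on compact sets. Along a subsequence, therefore,
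$$A(x_j+r_jy)/a_j\to p(y)$$
locally uniformly, where $p$ is a nonnegative, nonconstant polynomial.

Put $v_j(\sigma,y)=c_*^{-1}a_j^\gamma\,u(-a_j\sigma,x_j+r_jy)$. The hypothesis gives $v_j\to v_\infty=(\sigma+p(y))^{-\gamma}$ locally uniformly on $(0,\infty)\times\mathbb R^N$. By (2.1),
$$i\,r_j^mP(D/r_j)v_j=-\frac{r_j^m}{a_j}\big(\partial_\sigma v_j+f(v_j)\big).$$
The right side tends to $0$ in distributions, because $r_j^m/a_j$ is bounded and $\partial_\sigma v_\infty+f(v_\infty)=0$. Hence $P_m(D)v_\infty=0$, and this holds pointwise because $v_\infty$ is smooth.

The function $v_\infty(1,\cdot)$ is bounded. By ellipticity, its Fourier transform is supported at the origin. It is thus a bounded polynomial, hence a constant. But $|v_\infty(1,\cdot)|^{-\alpha}=1+p$ is not constant, a contradiction. ∎

**Proof of Corollary D.** Necessity follows from Theorem C and the compactness of the sublevel sets of $A$.

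For sufficiency we use Łojasiewicz's inequality [1, Theorem 6.4]: if $g_1,g_2$ are continuous subanalytic functions on a compact set and $g_1^{-1}(0)\subset g_2^{-1}(0)$, then $|g_2|\le C|g_1|^\epsilon$ for some $C,\epsilon>0$.

Take a neighbourhood of $K$ that is a finite union of closed balls contained in the domain of analyticity of $A$. On it define $g=|\nabla A|^{2m}A^{2-2m}$ off $K$, and $g=0$ on $K$. This function has a semianalytic graph, and it is continuous by hypothesis. Hence $g\le CA^\epsilon$ for some $\epsilon\in(0,1]$.

This is (H2) near $K$, with $1/k=(1-\epsilon/2)/m$, so $k>m$. By compactness, (H2) holds on all of $\{A\le1\}$. Theorem B applies. ∎

**Example: blowup with bounded Sobolev norms.** For the fourth-order equation take $A=|x|^6+|x|^{2q}$, where $q>\max\{3,N\alpha\}$ is an integer. Theorem B applies with $k=6$. The solution lies in every $H^j$ for $t<0$, and $|u(t,0)|\sim c_*|t|^{-1/\alpha}$.

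By (4.4), uniformly in $t$,
$$|\partial_x^\beta u|\le C|x|^{-6/\alpha-|\beta|}\quad(|x|\le1),\qquad|\partial_x^\beta u|\le C|x|^{-2q/\alpha}\quad(|x|\ge1).$$
Thus $\sup_t\|u(t)\|_{H^j}<\infty$ whenever $(N-2j)\alpha>12$. In particular, blowup occurs with bounded mass if $N\alpha>12$, and with bounded $H^4$ norm if $(N-8)\alpha>12$. The blowup solutions of [2, 3, 8] all have unbounded mass.
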